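\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage[pdfpagemode=UseNone]{hyperref}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mynewtheorem}[2]{\newtheorem{#1}{\indent #2}}
\mynewtheorem{lemma}{Lemma}
\mynewtheorem{proposition}{Proposition}
\mynewtheorem{theorem}{Theorem}
\mynewtheorem{corollary}{Corollary}
\mynewtheorem{question}{Question}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Universality and Undecidability for Somos Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Somos sequences of small order are very rigid, and they often consist of integers for no apparent reason. We show that Somos sequences of unrestricted order are universal. A sequence of nonzero numbers is a decimation of a Somos sequence with nonzero terms if and only if it can be generated, both forwards and backwards, by a system of rational recurrences. Furthermore, every birational self-map of a complex variety is birationally conjugate to the restriction of an iterate of a Somos map to a subvariety. One family of seven-term recurrences with coefficients $\pm 1$ suffices for both results. We deduce that there is a single Somos recurrence for which it is undecidable whether a given integer seed generates an integer sequence. \end{abstract}

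\section{Introduction} \label{intro}

Consider a sequence $s$ of complex numbers, indexed either by $\mathbb{Z}$ or by $\mathbb{N} = \{0, 1, 2, \ldots\}$. It is a \emph{Somos sequence} of order $n$ if, for some constants $a_1$, $a_2$, $\ldots$, $a_{\lfloor n/2 \rfloor}$ and all indices $i$, \[s_is_{i + n} = \sum_{j = 1}^{\lfloor n/2 \rfloor} a_js_{i + j}s_{i + n - j}. \tag{\textbf{S}}\] We will be concerned with Somos sequences whose terms are nonzero. Such a sequence is determined by its coefficients and its \emph{seed} $(s_0, s_1, \ldots, s_{n - 1})$.

These sequences became famous \cite{G} because, for $n \le 7$, unit coefficients and a unit seed produce nothing but integers. A great deal of structure has since been found behind this fact. Orders $4$ and $5$ are solved by elliptic functions \cite{H05, H07}, and order $6$ by sigma functions of genus two \cite{FH}. In higher orders, the best understood recurrences are those of Gale and Robinson, \[s_is_{i + n} = a_1s_{i + n_1}s_{i + n - n_1} + a_2s_{i + n_2}s_{i + n - n_2} + a_3s_{i + n_3}s_{i + n - n_3}, \qquad n = n_1 + n_2 + n_3,\] which Fomin and Zelevinsky \cite{FZ} proved to generate Laurent polynomials of the seed.

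Our starting point is the work of Beluhov \cite{B} on decimations. A \emph{decimation} of $s$ by a factor of $d$ is a sequence of the form $k \mapsto s_{dk + r}$, with $0 \le r < d$. For $n \le 7$, all decimations are Somos sequences again, of order at most $9$. The reason is that certain matrices, cut out of the array $(s_is_j)$ by its diagonals and anti-diagonals, have bounded rank. Beluhov proves this for order $7$, gives an elementary proof of the corresponding result of Ustinov for order $6$, and conjectures explicit rank bounds for the Gale-Robinson recurrences. His computations also indicate that the ranks are infinite for the unit Somos sequences of orders $8$ and $9$.

So two basic problems present themselves when the order is unrestricted. Which sequences are decimations of Somos sequences? And which Somos sequences consist of integers? We will solve the first problem completely, and we will show that the second one has no algorithmic solution.

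There is one evident constraint on a decimation, which comes from the fact that (\textbf{S}) can be run in both directions. A \emph{rule} is a list of polynomials $P_1$, $\ldots$, $P_m$, $Q$, $P'_1$, $\ldots$, $P'_m$, $Q'$ in $m$ indeterminates. An \emph{orbit} of this rule is an $m$-tuple of sequences $v = (v_1, \ldots, v_m)$ such that \[v_j(k + 1) = \frac{P_j(v(k))}{Q(v(k))} \qquad \text{and} \qquad v_j(k) = \frac{P'_j(v(k + 1))}{Q'(v(k + 1))}\] for all $j$ and $k$, with all of these denominators nonzero. We call a sequence \emph{reversible} if it is a coordinate of an orbit of some rule. This is a two-way version of the rational recursive sequences of \cite{CDMP}.

The class of reversible sequences is very large. It is closed under sums and products. It contains the factorials, the Catalan numbers, and the coordinates of every orbit of every polynomial automorphism. Yet reversibility turns out to be the only constraint there is.

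In fact, we need just one family of recurrences. Let $\mathbf{n} = (n_1, n_2, n_3, n_4)$ be positive integers with sum $n$. We define a \emph{tesseract sequence} of type $\mathbf{n}$ to be a solution of \[s_is_{i + n} = \sum_{j = 1}^4 s_{i + n_j}s_{i + n - n_j} - \sum_{j = 2}^4 s_{i + n_1 + n_j}s_{i + n - n_1 - n_j}. \tag{\textbf{T}}\] This is a Somos recurrence of order $n$. Its eight products correspond to the long diagonals of a four-dimensional cube, just as the four products of a Gale-Robinson recurrence correspond to those of an ordinary cube. The type is \emph{primitive} if $\gcd(n_1, n_2, n_3, n_4) = 1$.

\begin{theorem} \label{dec} For a sequence $u$ of nonzero complex numbers, the following are equivalent:

(i) $u$ is a decimation of a Somos sequence with nonzero terms;

(ii) $u$ is reversible;

(iii) $u$ is a decimation of a tesseract sequence of a primitive type with nonzero terms. \end{theorem}

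Much of the difficulty lies in the words ``with nonzero terms''. If zeroes were allowed, we could keep unrelated equations apart by padding, but the recurrence would no longer generate the sequence.

The same construction embeds entire dynamical systems. The \emph{Somos map} of a recurrence (\textbf{S}) is the birational self-map $\sigma$ of $\mathbb{C}^n$ which takes $(s_0, \ldots, s_{n - 1})$ to $(s_1, \ldots, s_n)$.

\begin{theorem} \label{bir} Let $\varphi$ be a birational self-map of an irreducible complex variety $X$. Then there exist a recurrence \textnormal{(\textbf{T})} of a primitive type, with Somos map $\sigma$, a positive integer $d$, and a birational map $\iota$ from $X$ to a subvariety $Y$ of $\mathbb{C}^n$, such that all iterates of $\sigma$ and $\sigma^{-1}$ are defined at the generic point of $Y$ and $\sigma^d \circ \iota = \iota \circ \varphi$. \end{theorem}

Thus every birational conjugacy class occurs inside a single bilinear equation with constant coefficients. This includes, for instance, the maps with transcendental dynamical degree of \cite{BDJK}.

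One might hope that integrality would bring back some of the rigidity of the low orders. It does not.

\begin{theorem} \label{int} Let $u$ be a coordinate of an integer orbit of a rule with rational coefficients, and suppose that the terms of $u$ are nonzero. Then some odd multiple of $u$ is a decimation of a tesseract sequence of a primitive type whose terms are nonzero integers. \end{theorem}

Conversely, every decimation of a Somos sequence of nonzero integers is such a coordinate. So, up to constant factors, Theorem \ref{int} describes these decimations exactly.

Robinson \cite{R} proved that the unit Somos sequences of orders $4$ and $5$ are periodic modulo every positive integer, and Ustinov \cite{U} derived periodicity results from the finite-rank property. Neither periodicity nor finite rank follows from integrality alone. (The ranks named below are those of \cite{B}; we recall them in Section \ref{arith}.)

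\begin{corollary} \label{ex} Among the tesseract sequences of primitive types whose terms are nonzero integers:

(a) There is one, indexed by $\mathbb{Z}$, whose diamond and half-diamond ranks are infinite. It has a decimation which grows doubly exponentially and is not a Somos sequence of any order.

(b) There is one which is not eventually periodic modulo $2$. \end{corollary}

Our last result concerns the integrality problem itself.

\begin{theorem} \label{und} There exists a primitive type $\mathbf{n}$ for which no algorithm can decide, given a seed of nonzero integers, whether the terms $s_0$, $s_1$, $s_2$, $\ldots$ generated from it by \textnormal{(\textbf{T})} are all integers. This remains true under the promise that none of these terms is zero. \end{theorem}

In particular, for this one recurrence, no computable function of the seed bounds the index of the first non-integer term. Sufficient conditions for integrality, such as the Laurent property \cite{FZ} and its refinements for orders $4$ and $5$ by Hone and Swart \cite{HS}, cannot be completed to an effective criterion for all Somos sequences.

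Let us outline the method. The recurrence (\textbf{T}) is the projection of an equation on $\mathbb{Z}^4$, and the constant array $1$ solves this equation. It still does if we add a constant along one axis-parallel line. We think of such a line as a wire which carries a number. Wires which keep out of each other's way do not interact. However, in a certain configuration, the value on one wire is forced to jump by exactly $fg/(1 + e)$, where $f$, $g$, $e$ are the values on its neighbours. Four dimensions leave enough room to join these gates into any circuit we need. We repeat the circuit periodically, with pairwise coprime periods, so that the resulting array projects onto a sequence. No computer calculations are involved.

Several ingredients are borrowed. The passage from a sequence to a lattice is the one which relates the Gale-Robinson recurrences to Propp's cube recurrence \cite{FZ, CS}. Computing with colliding signals is an idea of Fredkin and Toffoli \cite{FT}, and our gate is an arithmetic form of the Toffoli gate. The erasure of intermediate results in Section \ref{alg} is Bennett's \cite{Be}. Undecidability has been established for other kinds of dynamics, including piecewise linear maps \cite{Mo}, general systems of difference equations \cite{PSW}, and polynomial maps \cite{P}. There is also a substantial literature on lifting particular birational maps to bilinear or Laurent systems; see \cite{HHKQ}. We do not know of an earlier universality or undecidability theorem for the Somos recurrence.

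Section \ref{init} states the proposition which underlies all four theorems. Its proof takes up Sections \ref{alg}--\ref{sig}: we put the rule into a normal form, analyse the gates, lay out the circuit, and assign values to its lines. Theorems \ref{dec} and \ref{bir} follow at the end of Section \ref{sig}. The arithmetical results are proved in Section \ref{arith}, and Section \ref{further} collects some open questions.

\section{Initial Observations} \label{init}

We write $I$ for the indexing set, $\mathbb{N}$ or $\mathbb{Z}$. First we dispose of the easy implication in Theorem \ref{dec}.

\begin{lemma} \label{easy} Every decimation of a Somos sequence $s$ with nonzero terms is reversible. If the terms of $s$ are integers, then we can take the orbit to be integer and the rule to be rational. \end{lemma}

\begin{myproof} Let $v(k) = (s_{dk + r}, \ldots, s_{dk + r + n - 1})$. Consider the sequences of the form $k \mapsto P(v(k))/Q(v(k))$, where $P$ and $Q$ are polynomials and $Q(v(k))$ is never zero. They form a ring, which is closed under division by its nowhere vanishing members. By (\textbf{S}) and induction on $j$, this ring contains $k \mapsto s_{dk + r + j}$ for all $j \ge 0$. Hence it contains the coordinates of $v(k + 1)$. We bring these to a common denominator and obtain one half of a rule. The other half comes from running (\textbf{S}) backwards.

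If the terms of $s$ are integers, then (\textbf{S}) is a consistent system of linear equations over $\mathbb{Q}$ for the $a$'s. So the $a$'s can be chosen rational. \end{myproof}

For the converse, let $\mathbb{K}$ be a field of characteristic zero and let $\mathbb{A}$ be a subring of $\mathbb{K}$. We take rules with coefficients in $\mathbb{A}$ and orbits with values in $\mathbb{K}$. Let also $\lambda$ be an indeterminate.

\begin{proposition} \label{main} Fix a rule over $\mathbb{A}$, and mark one or more of its $m$ coordinates. Then there exist a primitive type $\mathbf{n}$, an integer $d \ge n$, and polynomials $\Phi_0$, $\ldots$, $\Phi_{d - 1}$ over $\mathbb{A}$ with the following properties. For any orbit $v$ whose marked coordinates vanish nowhere, define a sequence $s$ in $\mathbb{K}[\lambda]$ by \[s_{dk + r} = \Phi_r\big(\lambda, v(k), v(k + 1), v(k + 2)\big), \qquad k \in I, \quad 0 \le r < d.\]

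(a) The sequence $s$ satisfies \textnormal{(\textbf{T})}, and none of its terms is the zero polynomial.

(b) For each marked coordinate $v_j$, the sequence $\lambda^8v_j$ is a decimation of $s$ by a factor of $d$.

(c) Suppose that $\mathbb{A} = \mathbb{Z}$. Then there is an odd prime $p$, independent of $v$, such that no term of $s$ vanishes at $\lambda = p$ whenever all values of $v$ are in $\mathbb{Z}[1/2]$. \end{proposition}

The parameter $\lambda$ is there only to keep the terms away from zero.

We next move to the lattice. An \emph{array} is a function from $\mathbb{Z}^4$ to $\mathbb{K}(\lambda)$. Given two arrays $S$ and $S'$, define a third one by \[B(S, S')(\mathbf{i}) = \sum_{\boldsymbol{\varepsilon} \in \{0, 1\}^4} (-1)^{\varepsilon_1 + \varepsilon_2 + \varepsilon_3 + \varepsilon_4} S(\mathbf{i} + \boldsymbol{\varepsilon}) \, S'(\mathbf{i} + (1, 1, 1, 1) - \boldsymbol{\varepsilon}).\] The operation $B$ is bilinear, and it is symmetric because the dimension is even. It commutes with translations and with permutations of the coordinates. If $S(\mathbf{i}) = s_{\mathbf{i} \cdot \mathbf{n}}$, then $B(S, S)(\mathbf{i})$ is twice the difference of the two sides of (\textbf{T}) at $i = \mathbf{i} \cdot \mathbf{n}$.

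For functions $\theta_1$, $\ldots$, $\theta_4$ on $\mathbb{Z}$, let $\theta_1 \otimes \cdots \otimes \theta_4$ be the array $\mathbf{i} \mapsto \theta_1(i_1) \cdots \theta_4(i_4)$. On such arrays, $B$ factors as \begin{equation} \label{tensor} B(\theta_1 \otimes \cdots \otimes \theta_4, \theta'_1 \otimes \cdots \otimes \theta'_4) = W(\theta_1, \theta'_1) \otimes \cdots \otimes W(\theta_4, \theta'_4), \end{equation} where $W(\theta, \theta')(i) = \theta(i)\theta'(i + 1) - \theta(i + 1)\theta'(i)$.

We say that two subsets of $\mathbb{Z}^4$ \emph{touch} if some point of one and some point of the other differ by exactly $1$ in all four coordinates. If the supports of $S$ and $S'$ do not touch, then $B(S, S') = 0$.

\section{Algebraic Preliminaries} \label{alg}

Fix a rule and a marking as in Proposition \ref{main}, and let $v$ be an orbit whose marked coordinates vanish nowhere. In this section, we rewrite the rule as a system of equations which our circuits will be able to implement.

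Let $T$ be the shift operator, $(TG)(k) = G(k + 1)$. Let also $\Delta = T - 1$ and $\nabla = 1 - T^{-1}$. We call a sequence on $I$ \emph{polynomial} if it is given by a polynomial over $\mathbb{A}$, independent of the orbit, in the coordinates of $v$ and $Tv$. Once a positive integer $N$ is fixed, for each $0 \le r < N$ we define the \emph{spread} $[G]_r$ of such a sequence $G$. This is the sequence on $\mathbb{Z}$ whose value at $Nk + r$ is $G(k)$ for all $k \in I$, and whose other values are all $1$.

\begin{lemma} \label{nf} There exist an integer $N \ge 100$ and a finite family of spreads of polynomial sequences $Z_1$, $\ldots$, $Z_M$, called registers, with the following properties. Each register $Z_a$ comes with a nonempty finite list of summands of the form $\mu Z_bZ_c$ or $\mu Z_b/Z_c$, where $\mu \in \mathbb{A}$ and $b, c \neq a$. Furthermore:

(i) The summands of $Z_a$ add up to $\nabla^4\Delta^4Z_a$ at every $t$ with $t - 4 \in I$.

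(ii) Each register which occurs as a denominator is a spread of $Q(v)$, or of $Q'(Tv)$, or of a marked coordinate. For every marked coordinate $v_j$, the spread $[v_j]_{99}$ does occur as a denominator.

(iii) For each summand and each $0 \le r < N$, the values of the summand at $Nk + r$, with $k \in I$, form a polynomial sequence.

The integer $N$ and all of these formulas depend only on the rule and the marking. \end{lemma}

\begin{myproof} A \emph{bank} is a finite set of polynomial sequences which includes $0$ and $1$. (We view its members as formulas, so as to ignore any coincidences peculiar to one orbit.) A sequence is \emph{available} from a bank if it is an $\mathbb{A}$-linear combination of products of two members, and of those quotients $P_j(v)/Q(v)$ and $P'_j(Tv)/Q'(Tv)$ whose numerator and denominator are both members. Two banks are \emph{neighbours} if every member of each is available from the other. So adjoining an available sequence to a bank yields a neighbour of it.

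Start from $\mathcal{V} = \{0, 1, v_1, \ldots, v_m\}$. Adjoin the monomials in $v$ one at a time, by increasing degree, up to the largest degree in the rule. Next adjoin $Q(v)$ and the $P_j(v)$, and after them the $Tv_j$. Then delete the auxiliary members, in the reverse of the order in which they were adjoined. This is a chain of neighbours from $\mathcal{V}$ to $\mathcal{V} \cup T\mathcal{V}$. The other half of the rule gives a chain from $T\mathcal{V}$ to $\mathcal{V} \cup T\mathcal{V}$. Join the two into a chain from $\mathcal{V}$ to $T\mathcal{V}$, repeat each bank in it $100$ times, and denote the result by $\mathcal{B}_0$, $\ldots$, $\mathcal{B}_{N - 1}$. Our registers are the spreads $[G]_r$ with $G \in \mathcal{B}_r$.

Let $Z = [G]_r$ be a register. We claim that, for $0 \le r' < N$ and $|j| \le 4$, the sequence $k \mapsto Z(Nk + r' + j)$ agrees with one available from $\mathcal{B}_{r'}$ whenever $Nk + r' - 4 \in I$. If $r' + j \not\equiv r \pmod N$, it is the constant $1$. If $r' + j = r$, it is $G$, and the banks $\mathcal{B}_r$ and $\mathcal{B}_{r'}$ are equal or neighbours. If $r' + j = r + N$, then $\mathcal{B}_r = \mathcal{V}$ and $\mathcal{B}_{r'} = T\mathcal{V}$, and the sequence is $TG$. Lastly, if $r' + j = r - N$, then $\mathcal{B}_{r'} = \mathcal{V}$ and $G = TH$ with $H \in \mathcal{V}$. The sequence is then $H$, except possibly at $k = 0$ when $I = \mathbb{N}$; and this exception is excluded, as $r' \le 3$.

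The operator $\nabla^4\Delta^4$ is an integer combination of $T^{-4}$, $\ldots$, $T^4$. Hence, on the residue class of $r'$, the sequence $\nabla^4\Delta^4Z$ is a linear combination of permitted products and quotients $GH^{\pm 1}$ with $G, H \in \mathcal{B}_{r'}$. Now \[[G]_{r'} \cdot [H]_{r'}^{\pm 1} - [0]_{r'} \cdot [H]_{r'}^{\pm 1}\] equals $G(k)H(k)^{\pm 1}$ at $Nk + r'$, and it vanishes on the other residue classes. Summing over $r'$, we get lists which satisfy (i). They satisfy (iii) because the permitted quotients are coordinates of $v$ or $Tv$.

To secure (ii), for each marked $v_j$ we append the summand $0 \cdot [1]_0/[v_j]_{99}$ to every list. Finally, to ensure that $b, c \neq a$, we take two copies of the whole family and write the summands of each copy in terms of the registers of the other. \end{myproof}

\section{The Gates} \label{gates}

A \emph{line} will always be an axis-parallel line in $\mathbb{Z}^4$. We denote it by its three fixed coordinates, with an asterisk in place of the free one. For two lines to touch, every coordinate which is fixed on both must differ by exactly $1$. In particular, intersecting lines never touch. Distances are measured in the maximum norm.

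The standard \emph{gate} has its \emph{centre} at the origin, and it consists of the following lines: \[\begin{array}{ll} \text{one \emph{source}} & (*, 0, 0, 0),\\ \text{one \emph{target}} & (0, 0, 0, *),\\ \text{two \emph{multipliers}} & (0, *, \pm 1, -1),\\ \text{and, optionally, four \emph{divisors}} & (\pm 1, *, \pm 1, 0). \end{array}\] When the divisors are present, the gate is \emph{dividing}. The multipliers and the divisors together are the \emph{controls}. They run alongside the \emph{axis} $(0, *, 0, 0)$, which is not itself one of the lines of the gate. A general gate is obtained from the standard one by a permutation of the coordinates and a translation. So any three concurrent lines of distinct directions are the source, target, and axis of a unique non-dividing gate.

\begin{lemma} \label{ing} Two lines of a gate can only touch if they are the source and a multiplier, or the target and a divisor. The centre touches none of the lines of the gate. \end{lemma}

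\begin{myproof} Consider the standard gate. The source and the target agree in the second coordinate, the source and the divisors in the fourth, and the target and the multipliers in the first. The third coordinates of any two controls differ by an even number. Lastly, every line has a fixed coordinate equal to $0$. \end{myproof}

A \emph{circuit} is a set of lines, together with a set of gates made up of these lines, such that:

(C1) The centres of the gates are at pairwise distances of at least $8$;

(C2) Two lines touch only if they belong to a common gate;

(C3) The centre of a dividing gate does not touch any line.

A \emph{loading} of a circuit assigns to each line an array supported on it, its \emph{load}, subject to two conditions. First, as we travel along a line in the positive direction, its load may change only on arrival at the centre of a gate whose target it is. Second, within distance $1$ of the centre of any gate, the two multipliers must carry the same value, and so must the four divisors.

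So, near the centre of a gate, the source carries a constant $f$, the multipliers a constant $g$, and the divisors a constant $e$. For a non-dividing gate, we set $e = 0$. The target carries some value $h_-$ before the centre, and some value $h_+$ from the centre on. We call the gate \emph{balanced} when \begin{equation} \label{bal} (1 + e)(h_+ - h_-) = fg. \end{equation} The \emph{correction} of the gate is the array with value $eh_+$ at the centre and $0$ elsewhere. We define the \emph{total array} of the loading to be the sum of the constant $1$, all loads, and all corrections.

\begin{lemma} \label{glue} The total array $S$ of a loaded circuit satisfies $B(S, S)(\mathbf{i}) = 0$ unless $\mathbf{i}$ is within distance $1$ of the centre of an unbalanced gate. \end{lemma}

\begin{myproof} Let $\delta_j$ be the indicator function of $j \in \mathbb{Z}$. Put $\delta = \delta_0$, $\pi = \delta_{-1} + \delta_1$, and $\omega = \delta_{-1} - \delta_0$. The operation $W$ is antisymmetric, and for every function $h$ on $\mathbb{Z}$ we have \begin{gather*} W(1, h) = \Delta h, \qquad W(\delta, h) = h(1)\delta_0 - h(-1)\delta_{-1},\\ W(1, \delta) = W(\pi, \delta) = \omega, \qquad W(\delta, \delta_{-1}) = -\delta_{-1}. \end{gather*}

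Expand $\frac{1}{2}B(S, S)$ by bilinearity; at each point, the sum is finite. We have $B(1, 1) = 0$. No line touches itself, and no two centres touch. By (C3), what remains are the terms $B(1, L)$ for the loads $L$, the terms $B(1, E)$ for the corrections $E$, and one term $B(L, L')$ for each unordered pair of touching lines.

We distribute these among the gates. By (\ref{tensor}), if $L = \delta \otimes \delta \otimes \delta \otimes h$, then $B(1, L) = \omega \otimes \omega \otimes \omega \otimes \Delta h$. So $B(1, L)$ splits into one piece for each gate whose target is the line of $L$. By (C2) and Lemma \ref{ing}, a touching pair is a source and a multiplier, or a target and a divisor, of some gate. This gate is unique by (C1), as two points which are both within distance $1$ of two non-parallel lines are within distance $2$ of each other. Furthermore, $B(L, L')$ involves only the values of $L$ and $L'$ within distance $1$ of its centre.

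Consider now the share of one gate, which we may assume to be the standard one. Let $h$ equal $h_-$ on the negative integers and $h_+$ on the others. Write $\Omega = \omega \otimes \omega \otimes \omega$. By (\ref{tensor}), the share is the sum of \begin{align*} B(1, \; \delta \otimes \delta \otimes \delta \otimes h) &= \Omega \otimes (h_+ - h_-)\delta_{-1},\\ B(1, \; eh_+ \cdot \delta \otimes \delta \otimes \delta \otimes \delta) &= \Omega \otimes eh_+(\delta_{-1} - \delta_0),\\ B(f \cdot 1 \otimes \delta \otimes \delta \otimes \delta, \; g \cdot \delta \otimes 1 \otimes \pi \otimes \delta_{-1}) &= \Omega \otimes (-fg)\delta_{-1},\\ B(e \cdot \pi \otimes 1 \otimes \pi \otimes \delta, \; \delta \otimes \delta \otimes \delta \otimes h) &= \Omega \otimes e(h_+\delta_0 - h_-\delta_{-1}). \end{align*} These add up to $\big((1 + e)(h_+ - h_-) - fg\big) \cdot \Omega \otimes \delta_{-1}$, and the lemma follows. \end{myproof}

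\section{The Layout} \label{layout}

We now build a circuit for the system of Lemma \ref{nf}. It will have one \emph{head} for each register and one \emph{main gate} for each summand. The main gate of a product will be fed by three \emph{wires}, and that of a quotient by six. Label all heads, wires, and main gates with distinct positive multiples of $10$, in such a way that \begin{equation} \label{order} \text{every head label} < \text{every wire label} < \text{every main gate label}. \end{equation}

The head with label $x$ is the line $(x, x, x, *)$. Consider a summand $\mu Z_bZ_c^{\pm 1}$ of $Z_a$. Let $w$ be the label of the head of $Z_a$, and let $y$ be the label of the summand's main gate. This gate is the translate of the standard one with centre $(w, w, w, y)$, and it is dividing exactly when the summand is a quotient. Its target is the head of $Z_a$.

Each of its two multipliers receives a wire from the head of $Z_b$. For a product, the source receives a wire from the head of $Z_c$. For a quotient, each of the four divisors receives a wire from the head of $Z_c$, and the source receives none.

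Let us describe a wire with label $z$ which leads to this gate from the head with label $x$. Notice that $x \neq w$, since $b, c \neq a$. We temporarily list the coordinates in the order $(\alpha, \beta, \gamma, 4)$, where \[(\alpha, \beta, \gamma) = (1, 3, 2) \text{ for a wire to a control}, \qquad (\alpha, \beta, \gamma) = (3, 2, 1) \text{ for a wire to a source}.\] Either way, the wire begins at $R_0 = (x, x, x, *)$ and ends at a line of the form $R_7 = (w', w'', *, y')$, with $w'$ and $w''$ within $1$ of $w$ and $y'$ within $1$ of $y$. It consists of seven non-dividing gates, which we call \emph{relays}. The $\ell$-th relay has centre $\mathbf{c}_\ell$, source $R_{\ell - 1}$, target $R_\ell$, and axis $K_\ell$, as in Table \ref{wire}.

\begin{table}[ht] \centering \begin{tabular}{c|ccc} $\ell$ & $\mathbf{c}_\ell$ & $R_\ell$ & $K_\ell$\\ \hline $1$ & $(x, x, x, z)$ & $(*, x, x, z)$ & $(x, x, *, z)$\\ $2$ & $(z, x, x, z)$ & $(z, *, x, z)$ & $(z, x, *, z)$\\ $3$ & $(z, z, x, z)$ & $(z, z, *, z)$ & $(*, z, x, z)$\\ $4$ & $(z, z, z, z)$ & $(z, z, z, *)$ & $(*, z, z, z)$\\ $5$ & $(z, z, z, y')$ & $(z, *, z, y')$ & $(z, z, *, y')$\\ $6$ & $(z, w'', z, y')$ & $(*, w'', z, y')$ & $(z, w'', z, *)$\\ $7$ & $(w', w'', z, y')$ & $(w', w'', *, y')$ & $(w', *, z, y')$ \end{tabular} \caption{One wire, in the coordinate order $(\alpha, \beta, \gamma, 4)$.} \label{wire} \end{table}

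Finally, we make the picture periodic. Choose pairwise coprime integers $q_1$, $q_2$, $q_3$, $q_4$ which exceed every label by at least $10$. The translates of $\prod_j [0, q_j - 1]$ by the vectors $(m_1q_1, \ldots, m_4q_4)$, with integer $m$'s, tile $\mathbb{Z}^4$. We call them \emph{boxes}. Our \emph{layout} consists of the translates, by the same vectors, of all lines and gates described so far.

\begin{lemma} \label{circ} The layout is a circuit. Furthermore, a point of a divisor lies on at most one other line of the layout. If there is such a line, it is the line $R_6$ of a wire which leads to a divisor of the same main gate. \end{lemma}

\begin{myproof} All coordinates of centres, and all fixed coordinates of lines, are within $2$ of a label modulo the respective $q_j$. So they stay away from the walls of the boxes. Hence two lines which touch or intersect pass through a common box, and a line which touches a centre passes through the box of that centre. It is therefore enough to examine the box at the origin.

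The centres are within distance $1$ of distinct points of $10\mathbb{Z}^4$, and (C1) follows. Define the \emph{track} of a line by rounding its fixed coordinates to the nearest multiples of $10$. The controls of a gate have the same track as its axis. If two lines touch or intersect, then their tracks meet. We will now find all such meetings. In doing so, we write $R_\ell$ and $K_\ell$ also for the corresponding tracks, which are obtained from Table \ref{wire} by dropping the primes.

\emph{Tracks of the same wire.} The fifteen tracks $R_0$, $\ldots$, $R_7$, $K_1$, $\ldots$, $K_7$ are distinct, and so parallel ones do not meet. Two non-parallel tracks meet if and only if they agree in the two coordinates fixed on both. For each pair of directions, Table \ref{planes} groups the tracks of these directions by their two other coordinates, with a bar between the two directions. We read off $21$ meeting pairs. They are exactly the pairs within the seven triples $\{R_{\ell - 1}, R_\ell, K_\ell\}$.

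\begin{table}[ht] \centering \small \begin{tabular}{c|llll} $\alpha, \beta$ & $xz\colon R_1, K_3 \mid R_2$ & $zy\colon R_6 \mid R_5, K_7$ & $zz\colon K_4$ & \\ $\alpha, \gamma$ & $xz\colon R_1 \mid K_1, K_2$ & $zz\colon K_3, K_4 \mid R_3$ & $wy\colon R_6 \mid R_7$ & $zy\colon K_5$\\ $\alpha, 4$ & $xx\colon R_1 \mid R_0$ & $zz\colon K_4 \mid R_4$ & $wz\colon R_6 \mid K_6$ & $zx\colon K_3$\\ $\beta, \gamma$ & $zz\colon R_2 \mid K_2, R_3$ & $zy\colon R_5 \mid K_5$ & $wy\colon K_7 \mid R_7$ & $xz\colon K_1$\\ $\beta, 4$ & $zz\colon R_5 \mid R_4, K_6$ & $zx\colon R_2$ & $wz\colon K_7$ & $xx\colon R_0$\\ $\gamma, 4$ & $xx\colon K_1 \mid R_0$ & $zz\colon R_3, K_5 \mid R_4$ & $zx\colon K_2$ & $ww\colon R_7$; \ $zw\colon K_6$ \end{tabular} \caption{The tracks of one wire, grouped by coordinate planes.} \label{planes} \end{table}

\emph{Other meetings.} If a track has two coordinates equal to a wire label $z$, then every track which meets it has at least one, and so belongs to the same wire. This leaves the heads, the source and control tracks of the main gates, and the tracks $R_1$, $K_1$, $R_6$, $K_7$ of the wires. Of these, only the heads run in direction $4$. The tracks $R_1$ and $K_1$ meet only the head at which their wire begins. The tracks $R_6$ and $K_7$ meet no head. The source and control tracks of a main gate meet only the head which is its target.

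Two of the remaining tracks can meet only if their fourth coordinates agree. For $R_1$ and $K_1$, this confines us to one wire. For the others, it confines us to one main gate and its wires. In the usual order of coordinates, the tracks in question are \[\begin{array}{lll} \text{of the main gate:} & \text{source } (*, w, w, y), & \text{controls } (w, *, w, y);\\ \text{of a wire $z$ to a control:} & R_6 = (*, z, w, y), & K_7 = (w, z, *, y);\\ \text{of a wire $\tilde z$ to the source:} & \widetilde R_6 = (\tilde z, w, *, y), & \widetilde K_7 = (\tilde z, *, w, y). \end{array}\] The only two of these which meet without being the tracks of a common gate are $R_6$ and $\widetilde K_7$. We must also remember that the last relay of a wire to a control involves just one of the several lines on the control track. So there are three cases in which two lines have meeting tracks but might not belong to a common gate. In each of them, we return to the exact coordinates.

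(1) The line $R_6$ of a wire to a control, and a multiplier along $\widetilde K_7$. Since the source receives a wire, the main gate is non-dividing. So the first line is $(*, z, w \pm 1, y - 1)$, while the second one is $(\tilde z - 1, *, w, y \pm 1)$. Their fourth coordinates differ by an even number, and they do not touch.

(2) The line $R_6 = (*, z, w \pm 1, y')$ of a wire to a control, and another control of the same main gate. Their third coordinates differ by an even number, and they do not touch.

(3) A multiplier $(w', z - 1, *, y' \pm 1)$ along $K_7$, and a control of the main gate. The sum of the first and fourth coordinates is odd on every control. In particular, $w' + y'$ is odd, and so the same sum is even on our multiplier. Hence the two lines neither touch nor intersect.

This proves (C2). The only tracks through the centre $(w, w, w, y)$ of a main gate are those of the gate's own lines, and so (C3) follows from Lemma \ref{ing}.

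Consider, lastly, a line which intersects a divisor $(w \pm 1, *, w \pm 1, y)$. Its track meets the control track. It cannot be the source or the target, whose third coordinate is $w$. By (3), it must then be the line $R_6$ of a wire to a control. This control is a divisor, since otherwise the fourth coordinate would be $y - 1$. The lines $R_6$ of different such wires are disjoint, and we are done. \end{myproof}

\section{Universality} \label{sig}

It remains to load the circuit. Define the \emph{time} of the box with translation vector $(m_1q_1, \ldots, m_4q_4)$ to be $m_1 + m_2 + m_3 + m_4$. Whichever direction a line has, the time goes up by one whenever the line passes into its next box. We describe the loads inside a box of time $t$.

The head of a register $Z$ enters the box with the value $\rho_0(t)$, where \[\rho_0 = \lambda^{14}\nabla^4\Delta^3Z.\] By (\ref{order}), it passes through the first relays of all of its wires before it reaches any main gate. At each main gate except the last one, its value increases by $\lambda^{14}$ times the value at $t$ of the corresponding summand. At the last one, it becomes $\rho_0(t + 1)$. If $t - 4 \in I$, then by Lemma \ref{nf}(i) this last increase is also $\lambda^{14}$ times the corresponding summand.

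Consider next a wire which begins at the head of $Z$. If it leads to a multiplier, let $\kappa$ be the coefficient $\mu$ of the summand which it serves; otherwise, let $\kappa = 1$. The multipliers of its first relay carry the constant $\kappa/\lambda$, and those of its other relays carry $1/\lambda$. Put \[\rho_\ell = \kappa\lambda^{14 - \ell}\nabla^{4 - \ell}\Delta^3Z \quad (1 \le \ell \le 4), \qquad \rho_\ell = \kappa\lambda^{14 - \ell}\Delta^{7 - \ell}Z \quad (5 \le \ell \le 7),\] with one exception: if the wire leads to a divisor, we take $\rho_7 = \lambda^7Z - 1$. For $1 \le \ell \le 4$, the value on $R_\ell$ changes at $\mathbf{c}_\ell$ from $\rho_\ell(t - 1)$ to $\rho_\ell(t)$. For $5 \le \ell \le 7$, it changes from $\rho_\ell(t)$ to $\rho_\ell(t + 1)$.

Finally, the source of each dividing gate carries the constant $\lambda^{14}$. Notice that every line leaves each box with the value with which it enters the next one.

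\begin{lemma} \label{load} This is a loading. All gates are balanced in every box whose time $t$ satisfies $t - 4 \in I$. \end{lemma}

\begin{myproof} Let $\mathbf{c}_8$ be the point of $R_7$ whose free coordinate is $w$, next to the centre of the main gate. By Table \ref{wire} and (\ref{order}), along $R_\ell$ the point $\mathbf{c}_{\ell + 1}$ comes after $\mathbf{c}_\ell$ when $1 \le \ell \le 4$, and before it when $5 \le \ell \le 7$. So, for all $0 \le \ell \le 7$, the line $R_\ell$ carries $\rho_\ell(t)$ near $\mathbf{c}_{\ell + 1}$. The equations (\ref{bal}) for the relays thus read \[\nabla\rho_1 = \kappa\rho_0/\lambda, \qquad \nabla\rho_\ell = \rho_{\ell - 1}/\lambda \quad (2 \le \ell \le 4), \qquad \Delta\rho_\ell = \rho_{\ell - 1}/\lambda \quad (5 \le \ell \le 7),\] and they hold by the definition of the $\rho$'s.

At the main gate of $\mu Z_bZ_c^{\pm 1}$, both multipliers carry $g = \mu\lambda^7Z_b(t)$. For a product, $f = \lambda^7Z_c(t)$ and $e = 0$. For a quotient, $f = \lambda^{14}$ and all four divisors carry $e = \lambda^7Z_c(t) - 1$. In both cases, $fg/(1 + e)$ is $\lambda^{14}$ times the summand, which is the jump on the head. \end{myproof}

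\begin{myproof}[Proof of Proposition \ref{main}] Let $S$ be the total array of our loading. Its value at a point depends only on the position of that point within its box and on the time of the box.

Put $D = q_1q_2q_3q_4$ and $n_j = D/q_j$. The type $\mathbf{n}$ is primitive, and so every integer is of the form $\mathbf{i} \cdot \mathbf{n}$. If $\mathbf{i}$ lies in a box of time $t$, then \begin{equation} \label{index} \mathbf{i} \cdot \mathbf{n} = Dt + \sum_{j = 1}^4 (i_j \bmod q_j)n_j, \end{equation} where the last sum is nonnegative and smaller than $4D$. The number $n_j$ is invertible modulo $q_j$, while the other three $n$'s are divisible by $q_j$. Hence $\mathbf{i} \cdot \mathbf{n}$ determines each $i_j \bmod q_j$, and then also $t$. We may therefore define a sequence $s$ on $I$ by \[s_i = \lambda S(\mathbf{i}) \qquad \text{whenever} \qquad \mathbf{i} \cdot \mathbf{n} = i + 50D.\] If $i \ge 0$, then $\mathbf{i}$ lies in a box of time greater than $46$. So, for either choice of $I$, Lemmas \ref{glue}--\ref{load} show that $s$ satisfies (\textbf{T}) at all $i \in I$.

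Let $d = ND$, and notice that $d > 4D \ge n$. Consider an index $i = dk + r$ with $0 \le r < d$. By (\ref{index}), the position of $\mathbf{i}$ within its box depends only on $r$, and the time is $t = Nk + t_r$ for some $t_r$ with $46 < t_r < N + 50$. The value $\lambda S(\mathbf{i})$ is a polynomial over $\mathbb{A}$ in $\lambda$, the values of the summands at $t$, and the values of the registers at $t - 4$, $\ldots$, $t + 4$. All of these times are in $[Nk, N(k + 2) - 1]$. By Lemma \ref{nf}, we obtain the required polynomials $\Phi_r$.

We next show that the terms are nonzero. Suppose first that $\mathbf{i}$ is not on a divisor. Apart from the loads on the divisors and on the multipliers of the relays, all loads and corrections are divisible by $\lambda^7$. So \begin{equation} \label{off} s_i = C + \lambda + \lambda^8F(\lambda), \end{equation} where $F$ is a polynomial and the constant $C \in \mathbb{A}$ comes from the relay multipliers through $\mathbf{i}$. This constant depends only on the position of $\mathbf{i}$ within its box. Suppose now that $\mathbf{i}$ is on a divisor, fed from the head of $Z$. By Lemma \ref{circ}, \begin{equation} \label{on} s_i = \lambda^8Z(t') \qquad \text{or} \qquad s_i = \lambda^8\big(Z(t') + \lambda(Z(t + 1) - Z(t))\big), \end{equation} where $t' \in \{t, t + 1\}$. By Lemma \ref{nf}(ii), the register $Z$ vanishes nowhere. So $s_i$ is a nonzero polynomial in all cases, and (a) is proved.

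For (b), take a main gate with centre $(w, w, w, y)$ whose denominator is $Z = [v_j]_{99}$. The point $(w + 1, w, w + 1, y)$ lies on a divisor. Since $w$ is not a wire label, it lies on no other line. So, at its copy in a box of time $Nk + 99$, the array $\lambda S$ takes the value $\lambda^8v_j(k)$. By (\ref{index}), the index of this term is $dk + r$ for a constant $r$ with $49D \le r < 53D < d$.

For (c), choose a prime $p > 3$ with $p \equiv 3 \pmod 8$ which exceeds all of the finitely many numbers $|C|$. Let $v$ take its values in $\mathbb{Z}[1/2]$, and set $\lambda = p$. In (\ref{off}), we have $F(p) \in \mathbb{Z}[1/2]$ and $0 < C + p < 2p$. So $s_i$ is nonzero modulo $p^8$.

An expression in (\ref{on}) can only vanish if $Z(t + 1)/Z(t)$ equals $(p - 1)/p$ or $p/(p + 1)$. Since $Z$ is a spread, one of $Z(t)$ and $Z(t + 1)$ is $1$, and the other one is in $\mathbb{Z}[1/2]$. But $p - 1$ and $p + 1$ are both greater than $4$ and not divisible by $8$, so neither is a power of two. Hence neither of our two fractions is in $\mathbb{Z}[1/2]$, and nor are their reciprocals. This completes the proof. \end{myproof}

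\begin{myproof}[Proof of Theorem \ref{dec}] Plainly (iii) implies (i), and (i) implies (ii) by Lemma \ref{easy}. Given (ii), apply Proposition \ref{main} with $\mathbb{A} = \mathbb{K} = \mathbb{C}$ and with $u$ marked. The terms of $s$ have only countably many roots in all. Substitute for $\lambda$ a nonzero complex number which is not one of them, and divide the sequence by $\lambda^8$. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{bir}] Let $\mathbb{A} = \mathbb{C}$ and $\mathbb{K} = \mathbb{C}(X)$. Choose nonzero generators $\xi_1$, $\ldots$, $\xi_m$ of this field over $\mathbb{C}$, and put $v_j(k) = \xi_j \circ \varphi^k$ for $k \in \mathbb{Z}$. Since $\varphi$ is birational, each of the tuples $v(0)$ and $v(1)$ can be expressed rationally through the other. Composing these expressions with the powers of $\varphi$, we see that $v$ is an orbit of a rule over $\mathbb{C}$.

Mark all coordinates, apply Proposition \ref{main}, and choose a complex value for $\lambda$ as in the previous proof. We get a tesseract sequence of nonzero rational functions on $X$, with $s_{i + d} = s_i \circ \varphi$ for all $i$. By (\textbf{T}), the field generated by $s_0$, $\ldots$, $s_{n - 1}$ over $\mathbb{C}$ contains every $s_i$. So it contains every $\xi_j$, and it equals $\mathbb{K}$. Thus $\iota = (s_0, \ldots, s_{n - 1})$ is birational onto the closure $Y$ of its image. The iterates of $\sigma^{\pm 1}$ are defined at the generic point of $Y$ because no $s_i$ is zero. Finally, $\sigma^d \circ \iota = (s_d, \ldots, s_{d + n - 1}) = \iota \circ \varphi$. \end{myproof}

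\section{Integrality} \label{arith}

\begin{myproof}[Proof of Theorem \ref{int}] By clearing denominators, we may assume that the rule has integer coefficients. Apply Proposition \ref{main} with $\mathbb{A} = \mathbb{Z}$, $\mathbb{K} = \mathbb{Q}$, and $u$ marked, and set $\lambda = p$. The terms of $s$ are integers since the $\Phi$'s have integer coefficients. They are nonzero by (c), and $p^8u$ is a decimation of $s$ by (b). \end{myproof}

For Corollary \ref{ex}, we recall some vocabulary from \cite{B}. The diagonals of the matrix $(s_is_j)$ are given by the values of $i - j$, and its anti-diagonals by the values of $i + j$. These values are their offsets. A set of diagonals and a set of anti-diagonals which cross pairwise at entries of the matrix determine a diamond sub-matrix. The \emph{diamond rank} of $s$ is the supremum of the ranks of such sub-matrices. The \emph{half-diamond rank} is defined likewise, except that the offsets in one of the two sets must all be congruent modulo $4$.

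\begin{myproof}[Proof of Corollary \ref{ex}] (a) Let $\tau = (3 + \sqrt{5})/2$ and $\psi(k) = \tau^k + \tau^{-k}$. For integer $k$, the numbers $\psi(k)$ are positive integers. The sequence $u_k = 2^{\psi(k)}$ satisfies $u_{k - 1}u_{k + 1} = u_k^3$, and so $(u_k, u_{k + 1})$ is an integer orbit of a rational rule. Let $s$ be given by Theorem \ref{int}, with $s_{dk + r} = p^8u_k$.

Since $\psi(k + j) + \psi(k - j) = \psi(k)\psi(j)$ for all real $k$ and $j$, we have \[u_{k + j}u_{k - j} = 2^{\psi(k)\psi(j)}\] whenever $k \pm j$ are integers. As $k \to \infty$, these products have pairwise different orders of growth for different $j \ge 0$. So they are linearly independent as functions of $k$. Hence $u$ satisfies no Somos recurrence. Furthermore, the diagonals with offsets $0$, $4d$, $8d$, $\ldots$ and the anti-diagonals with offsets $2dk + 2r$ determine a sub-matrix of infinite rank.

(b) The Catalan numbers satisfy $(k + 2)u_{k + 1} = (4k + 2)u_k$. So $(u_k, k)$, with $k \in \mathbb{N}$, is an integer orbit of a rational rule. It is classical that $u_k$ is odd exactly when $k + 1$ is a power of two. Thus no odd multiple of $u$ is eventually periodic modulo $2$, and neither is any sequence which has one as a decimation. \end{myproof}

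We turn to undecidability. A \emph{counter machine} has finitely many states and finitely many counters, each of which holds a nonnegative integer. In each state, it either increments a counter, or decrements one, or tests whether one is zero. Then it moves on to a new state, which in the last case may depend on the outcome. We assume that a counter is only ever decremented right after a test has found it positive. There is also a halting state, in which the machine stays forever and does nothing. On input $\nu$, the machine starts in its initial state with $\nu$ in the first counter and $0$ in the others.

By a theorem of Minsky \cite{Mi}, there is a counter machine for which the set of inputs that lead to the halting state is undecidable. Fix such a machine. By adding idle tests, we may assume that it never halts within its first three steps.

\begin{lemma} \label{cm} There exist a rule over $\mathbb{Z}$ and, for each input $\nu$, an orbit $v$ of this rule, indexed by $\mathbb{N}$ and computable from $\nu$, with the following properties. The values of $v$ are in $\mathbb{Z}[1/2]$, the points $v(0)$, $v(1)$, $v(2)$ are integer, and one fixed coordinate $\zeta$ vanishes nowhere. If the machine does not halt on $\nu$, then the whole orbit is integer. If it does, then some value of $\zeta$ is not an integer. \end{lemma}

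\begin{myproof} We use two coordinates $\xi_q$ and $\eta_q$ for each state $q$, one coordinate $\chi_j$ for each counter $j$, and the coordinate $\zeta$. A point \emph{encodes} a configuration of the machine if all $\xi$'s, $\eta$'s, and $\chi$'s are integers, $\xi_q$ is odd exactly for the current state $q$, and $\chi_j$ is nonzero with $2$-adic valuation equal to the content of counter $j$.

The next state is then a function of the parities of the $\xi$'s and the $\chi$'s. Every function over $\mathbb{F}_2$ is polynomial, and so there are integer polynomials $E_q(\xi, \chi)$ such that $E_q$ is odd exactly when the next state is $q$. Let $U_j$ be the sum of the $\xi_q$ over the states which increment counter $j$, and let $V_j$ be the corresponding sum over the states which decrement it. Consider the following four updates, performed in this order, each one for all $q$ or all $j$: \begin{align*} \eta_q &\gets 2\eta_q + E_q(\xi, \chi),\\ \chi_j &\gets \chi_j \cdot (U_j^2 + 1)\big((V_j + 1)^2 + 1\big)/2,\\ \zeta &\gets \zeta \cdot \big((\xi_\text{halt} + 1)^2 + 1\big)/2,\\ \xi_q &\gets 2\xi_q + \eta_q. \end{align*} Each update is a polynomial bijection of $\mathbb{Q}^m$, and its inverse is given by rational functions whose denominators have no rational zeroes. The same is then true of their composition. So the composition and its inverse define a rule over $\mathbb{Z}$, and every rational point begins an orbit of this rule.

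For an integer $a$, the $2$-adic valuation of $a^2 + 1$ is $1$ when $a$ is odd and $0$ when $a$ is even. So the second update changes the valuation of $\chi_j$ exactly as the machine changes counter $j$. As the new value is in $\mathbb{Z}[1/2]$ and its valuation is nonnegative, it is an integer. Hence the composition takes an encoding of one configuration to an encoding of the next. Meanwhile, $\zeta$ is multiplied by an odd integer if the current state is not the halting one, and by half an odd integer if it is.

We start with $\xi_q = 1$ for the initial state, all other $\xi$'s and all $\eta$'s equal to $0$, $\chi = (2^\nu, 1, \ldots, 1)$, and $\zeta = 1$. All of the claimed properties follow. \end{myproof}

\begin{myproof}[Proof of Theorem \ref{und}] Apply Proposition \ref{main} to the rule of Lemma \ref{cm}, with $\zeta$ marked. We get a type $\mathbf{n}$, polynomials $\Phi_r$, and an odd prime $p$, none of which depend on the input. Given $\nu$, let $s$ be the sequence associated with its orbit at $\lambda = p$. This is a tesseract sequence of type $\mathbf{n}$ with nonzero terms. Since $n \le d$, its seed is given by $s_r = \Phi_r(p, v(0), v(1), v(2))$. So the seed consists of nonzero integers, and we can compute it from $\nu$.

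If the machine does not halt on $\nu$, then all terms of $s$ are integers. If it does, then one of the terms $p^8\zeta(k)$ has an even denominator. An algorithm for integrality would therefore tell us on which inputs the machine halts. \end{myproof}

\section{Further Work} \label{further}

The orders which our construction produces are enormous, and its seeds are very special. So it does not address the questions of \cite{B} about unit seeds. Historically, though, the unit seed is where the subject began.

\begin{question} Is there an algorithm which decides, given the order and the integer coefficients of \textnormal{(\textbf{S})}, whether the seed $(1, 1, \ldots, 1)$ generates a sequence of nonzero integers? \end{question}

A new idea would be needed here. Our circuits rest on the fact that the constant sequence solves (\textbf{T}), and for this very reason the unit seed generates nothing else.

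We can also ask how short a universal recurrence can be. The gates of Section \ref{gates} are local, but the wiring of Section \ref{layout} makes real use of the fourth dimension: in $\mathbb{Z}^3$, two non-parallel lines in adjacent parallel planes always touch. Indeed, the Gale-Robinson recurrences cannot replace (\textbf{T}) in Theorem \ref{dec} if the rank conjectures of \cite{B} hold, as the sequence $u$ in the proof of Corollary \ref{ex}(a) shows.

\begin{question} What is the least $k$ such that every reversible sequence with nonzero terms is a decimation of a Somos sequence with nonzero terms and with at most $k$ nonzero coefficients in \textnormal{(\textbf{S})}? \end{question}

Theorem \ref{dec} gives $k \le 7$. Finally, it would be interesting to know the least order at which integrality becomes undecidable, and in particular whether this happens already for some recurrence of order $8$.

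\end{document}
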